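\documentclass[10pt,aps,prl,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{slashed}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Soft Quark Pair Exchange in QCD beyond the Double-Logarithmic
Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mass-suppressed QCD amplitudes which at high energy are
generated by the exchange of a soft quark pair. Their all-order behavior has
been known only in the double-logarithmic approximation. We resum two further
towers, $\alpha_s^n\ln^{2n-1}(Q^2/m^2)$ and $\alpha_s^n\ln^{2n-2}(Q^2/m^2)$,
for the singlet scalar and pseudoscalar form factors of a massive quark, with
full color and flavor dependence. When the two soft quarks are strongly ordered
the amplitude factorizes into single-scale functions. In the third tower a new
contribution appears from soft quarks of comparable light-cone momenta, and we
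compute it from the evolution of a three-quark state. The result has no fitted
parameters. It gives analytic values for the three-loop coefficients found
numerically in the literature and predicts the three leading logarithms in
every higher order.
\end{abstract}

\maketitle

The high-energy behavior of gauge theory amplitudes is set by radiative
corrections which carry two powers of a large logarithm per loop. At leading
power these corrections exponentiate \cite{Sudakov}, and the subleading
logarithms are summed by well established evolution equations \cite{Evolution}.
Amplitudes suppressed by a fermion mass follow another pattern, because their
double logarithms come from soft fermions \cite{Abelian}. For QCD this pattern
was found by Liu and Penin \cite{LP17,LP18}. They traced the corrections to the
change of the color charge along the eikonal lines and reduced them to two
functions, $g$ for the exchange of one soft quark and $f$ for the exchange of a
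pair. The double-logarithmic analysis has since been carried to the next power
of the mass \cite{LMP} and to exclusive $B_c$ decays \cite{Bell}. For one soft
quark much more is now known. The next-to-leading logarithms have been summed
\cite{Akhoury,AP}, factorization theorems have been derived \cite{LN}, and the
three leading towers of logarithms are available for Higgs boson production in
gluon fusion \cite{LNSW}. Next-to-leading accuracy has also been reached for
forward annihilation in QED \cite{DPT}. The quark form factors, where a pair is
exchanged, have lagged behind. Their momentum regions have been studied through
two loops \cite{Regions} and they are known numerically in three loops
\cite{Fael22,Fael23}, but Ref.~\cite{DPT} lists their renormalization group
description as an open problem, and we know of no all-order result for the pair
exchange beyond double logarithms. In this Letter we obtain the next two towers
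for the singlet scalar and pseudoscalar form factors. These gauge invariant
sets of diagrams contain the entire double-logarithmic power correction found
for the two currents in Ref.~\cite{LP17}. We work in the usual perturbative
framework: the expansion by regions \cite{BS} in hard, (hard-)collinear and
soft modes and the leading-power factorization of gluon emission are taken as
given. We explain the method on gluon fusion, where the answer is known, and
then reverse the color flow. Next we combine the two processes into the pair
exchange and derive the main formula, Eq.~(\ref{eq::main}). We end with its
perturbative expansion and a comparison with fixed-order results.

Let $p_1$ and $p_2$ be the on-shell external momenta, $Q^2=-(p_2-p_1)^2>0$, and
$\rho=m^2/Q^2$, where $m$ is the pole mass of the quark. We write
\begin{equation}
L=-\ln\rho,\qquad a={\alpha_s(m)\over 4\pi},\qquad x=aL^2,\qquad
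\Delta=C_A-C_F,\qquad z=\Delta\,x .
\end{equation}
The three leading towers are the first three terms of the expansion in $1/L$ at
fixed $x$. In this counting $aL\sim 1/L$ and $a\sim 1/L^2$, and we drop all
terms of relative order $1/L^3$.

Consider first the light-quark mediated $ggH$ amplitude. For a soft quark of
momentum $l=up_1+vp_2+l_\perp$ we define $\eta=\ln v/\ln\rho$,
$\xi=\ln u/\ln\rho$ and $\tau=\eta+\xi$. The logarithmic region is the triangle
$\eta,\xi>0$, $\tau<1$, and $\int_\triangle$ denotes the integral over it with
the measure $\dd\eta\,\dd\xi$. In the interior of the triangle the integrand
factorizes into hard, jet and soft functions \cite{LN,LNSW},
\begin{equation}
{\dd u\,\dd v\over uv}\,H_S(Q^2)\,J_1(uQ^2)\,J_1(vQ^2)\,S_1(uvQ^2),
\label{eq::fact1}
\end{equation}
multiplied by the $\overline{\rm MS}$ mass and couplings at a scale $\mu$. Each
factor depends on a single scale $s$ and in one loop has the form
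$X(s)=1+{\alpha_s(\mu)\over4\pi}(X_2\ell^2+X_1\ell+X_0)$ with
$\ell=\ln(s/\mu^2)$. The coefficients are listed in Table~\ref{tab::X}. We set
$\mu=m$ and $s=Q^2\rho^t$. The local part of the renormalization group equation
then gives
\begin{equation}
X=(1+aX_0)\,b_t^{-X_1/\beta_0}\,e^{X_2\varphi(t)},\qquad
\varphi(t)=2x(1+Ka)\int_t^1\dd t'\,(t'-t)\,b_{t'},\qquad
b_t={1\over 1+\beta_0aL(1-t)} .
\label{eq::RG}
\end{equation}
Here $\beta_0={11\over3}C_A-{4\over3}T_Fn_f$, the number of flavors $n_f$
includes the massive quark, and
$K=({67\over9}-{\pi^2\over3})C_A-{20\over9}T_Fn_f$ is the two-loop cusp
coefficient \cite{Cusp}. The two-loop non-cusp anomalous dimensions and the
two-loop running of the coupling would add terms of order $a^2L$ and $a^3L^3$,
both ${\cal O}(1/L^3)$. The nonlocal part of the evolution is discussed below.
The exponents combine through the identity
\begin{equation}
\varphi(\tau)-\varphi(\eta)-\varphi(\xi)+\varphi(0)=2x\,\omega(\eta,\xi),\qquad
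\omega(\eta,\xi)=(1+Ka)\int_0^\eta\!\dd\alpha\int_0^\xi\!\dd\beta\;
b_{\alpha+\beta} .
\label{eq::omega}
\end{equation}
Hence the integrand depends on $\eta$ and $\xi$ as $r_\tau^2e^{2z\omega}$, where
$r_t=b_t^{3C_F/\beta_0}$. To leading accuracy $\omega=\eta\xi$, and the
integration gives the function $g(z)=2\int_\triangle e^{2z\eta\xi}$ of
Ref.~\cite{LP17}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|c|c|c}
$X$ & $X_2$ & $X_1$ & $X_0$\\
\hline
$H_S$ & $-C_F$ & $0$ & $({\pi^2\over6}-2)C_F$\\
$H_V$ & $-C_F$ & $3C_F$ & $({\pi^2\over6}-8)C_F$\\
$H_G$ & $-C_A$ & $0$ & ${\pi^2\over6}C_A$\\
$J_1$ & $-\Delta$ & $0$ & $(1+{\pi^2\over6})\Delta$\\
$S_1$ & $\Delta$ & $-6C_F$ & $(12-{\pi^2\over2})C_F-{\pi^2\over6}C_A$\\
$J_2$ & $\Delta$ & $3C_F-\beta_0$ &
${76\over9}C_A-8C_F-{20\over9}T_Fn_f-{\pi^2\over6}\Delta$\\
$S_2$ & $-\Delta$ & $-6C_F$ & $(12-{5\pi^2\over6})C_F+{\pi^2\over6}C_A$
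\end{tabular}
\end{ruledtabular}
\caption{\label{tab::X} One-loop coefficients of the single-scale functions.
$H_S$, $J_1$ and $S_1$ (at $s\gg m^2$) are taken from Sec.~3.1 of
Ref.~\cite{LNSW}. $H_V$ and $H_G$ are the standard hard functions of the vector
current and of the operator $(G^a_{\mu\nu})^2$ \cite{Hard}. $J_2$ and $S_2$ are
obtained in the text.}
\end{table}

Near a boundary of the triangle two scales become comparable and
Eq.~(\ref{eq::fact1}) fails. It fails only in a layer of thickness
${\cal O}(1)$ in $\ln u$ or $\ln v$, so a boundary of codimension $k$ has the
relative weight $1/L^k$. Inside the layer the corresponding factors merge into
a function of the ratio of the two scales. Its evolution equation has the same
cusp term as in the interior, so the dependence on the ratio comes with at most
one power of $L$ per loop. We therefore extend the interior expression up to
sharp boundaries and integrate the difference across each layer. This is the
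subtraction scheme of Ref.~\cite{LN}, ordered in powers of $1/L$. Boundaries of
codimension one, which we call {\it faces}, are needed at relative orders $1$
and $aL$. Those of codimension two, the {\it edges}, are needed in the lowest
order only. Each is weighted by the local value of the double-logarithmic
exponential.

The ${\cal O}(aL)$ terms follow from one-loop collinear evolution. Let quarks
with fractions $u_i$ of $p_1$ be produced, together with one parton $P$ along
$p_2$, with an amplitude ${\cal A}(u_i)$. Up to terms independent of the $u_i$,
evolution down an interval $\lambda$ of $\ln\mu^2$ replaces ${\cal A}$ by
$(1+a\lambda{\cal K}){\cal A}$, where \cite{ERBL,BGSW}
\begin{equation}
{\cal K}=\sum_{i<j}t_{ij}V_{ij}-2\sum_i t_{iP}\ln u_i,\qquad
t_{ij}=-{\bf T}_i\cdot{\bf T}_j .
\label{eq::K}
\end{equation}
The Efremov-Radyushkin-Brodsky-Lepage kernel $V_{ij}$ conserves $u_i+u_j$ and
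acts on $y=u_i/(u_i+u_j)$. With $\bar y=1-y$ it reads
\begin{equation}
V{\cal A}=2\int_0^y\!\dd y'\left[{y'{\cal A}(y')-y{\cal A}(y)\over y(y-y')}
+\sigma{y'\over y}{\cal A}(y')\right]
+2\int_y^1\!\dd y'\left[{\bar y'{\cal A}(y')-\bar y{\cal A}(y)\over\bar y(y'-y)}
+\sigma{\bar y'\over\bar y}{\cal A}(y')\right],
\end{equation}
where $\sigma=0$ for equal and $\sigma=1$ for opposite helicities. In particular
\begin{equation}
V{1\over y}={2\ln y\over y\bar y}\quad(\sigma=0),\qquad\qquad
V{1\over y}={2\ln y\over y}\quad(\sigma=1).
\label{eq::Vy}
\end{equation}
For a soft quark and an energetic partner, $u_i=u\ll u_j\approx1$, it turns
into the Lange-Neubert kernel \cite{LangeNeubert}
\begin{equation}
\Lambda{\cal A}=2\ln u\,{\cal A}(u)+2\int_0^\infty\!\dd u'\,
{u'{\cal A}(u')-u{\cal A}(u)\over\max(u,u')\,|u-u'|} .
\label{eq::LN}
\end{equation}
The integral here is the nonlocal term left out of Eq.~(\ref{eq::RG}). On
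${\cal A}=u^{\nu-1}$ its eigenvalue is
$-2[\psi(1+\nu)+\psi(1-\nu)+2\gamma_E]=4\zeta_3\nu^2+\ldots$, with no term
linear in $\nu$. In the interior $\nu\sim aL$, so its effect is
${\cal O}(a^3L^3)$ and can be dropped.

We can now go through the boundaries of the triangle. On the face $\tau=1$ the
lowest-order integrand is an exact step function, and the corrections to $S_1$
at $s\sim\mu^2=m^2$ have no large logarithm. This face does not contribute. On
the face $\xi=0$ a collinear color-octet $q\bar q$ pair of equal helicities
recoils against a gluon. For one direction of the quark line ${\cal A}=1/u$
with $0<u<1$. The annihilation of the pair by a mass insertion does not depend
on $u$, so there is no ${\cal O}(1)$ term. The pair exists between the scales
$uQ^2$ and $uvQ^2$, which gives $\lambda=\eta L$. With $t_{q\bar q}=C_F-C_A/2$
and $t_{qP}=t_{\bar qP}=C_A/2$ we get
${\cal KA}/{\cal A}=(2C_F-C_A)\ln u/\bar u-C_A\ln(u\bar u)$. The small-$u$ limit
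$-2\Delta\ln u$ reproduces the interior exponent $2z\eta\xi$. The remainder
gives $a\eta L\kappa_1$ with
\begin{equation}
\kappa_1=\int_0^1\dd u\left[(2C_F-C_A){\ln u\over\bar u}
-C_A{\ln\bar u\over u}\right]={\pi^2\over3}\Delta .
\label{eq::kappa1}
\end{equation}
The face $\eta=0$ gives the same. At all three corners $\eta\xi=0$, so they
only supply the constant in the one-loop amplitude $L^2/2-2$. In the
normalization of Ref.~\cite{LNSW} the sum is
\begin{equation}
{\cal M}=L^2e^{-C_A\varphi(0)}\left[(1+ac_1)\int_\triangle r_\tau^2e^{2z\omega}
+a\kappa_1-{2\over L^2}\right],\qquad
c_1=\left(8-{2\pi^2\over3}\right)C_F+\left(2+{\pi^2\over6}\right)C_A .
\label{eq::ggH}
\end{equation}
The coefficient of $a$ in this expression is
$-{5C_A+C_F\over12}L^4-C_FL^3+[(3+{5\pi^2\over12})C_A+(4-{2\pi^2\over3})C_F]L^2$.
It agrees with the two-loop amplitude in Eq.~(2.22) of Ref.~\cite{LNSW} at
$\mu=m$.

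Next we reverse the color flow and consider the amplitude ${\cal G}$ of quark
scattering by the operator $(G^a_{\mu\nu})^2$. An eikonal gluon now turns into
an external quark, and we need the corresponding functions $J_2$ and $S_2$. The
first is contained in the one-loop $g\to q\bar q$ splitting amplitude
\cite{Bern}. For a small antiquark fraction $y$ in $d=4-2\varepsilon$
dimensions, the correction to the tree amplitude consists of a term
proportional to $y^{-\varepsilon}$, which belongs to the soft region, and the
hard-collinear term
\begin{equation}
{\alpha_s\over4\pi}\left({\mu^2\over s}\right)^{\varepsilon}
\left(1-{\pi^2\varepsilon^2\over12}\right)
\left[{2\Delta\over\varepsilon^2}+{\beta_0-3C_F\over\varepsilon}
+{76\over9}C_A-8C_F-{20\over9}T_Fn_f\right].
\end{equation}
Subtracting the poles gives $J_2$. The function $S_2$ follows from $S_1$ by
color algebra. In both, each soft quark field sits at the junction of a finite
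Wilson segment with Casimir $C_{\rm in}$ and a semi-infinite line. We have
$C_{\rm in}=C_F$ for $S_1$ and $C_{\rm in}=C_A$ for $S_2$. Write the segment as
the difference of two semi-infinite lines, one starting at the junction and one
at the hard vertex. A one-loop diagram with no line from the hard vertex has the
color factor $C_F$, by charge conservation at the junction. A diagram with one
such line has the factor $C_{\rm in}-C_A/2$, and the diagram with two is
scaleless. The one-loop term is thus $C_FY+(C_{\rm in}-C_A/2)Y'$, with the same
$Y$ and $Y'$ in both functions. The $C_A$ part of $S_1$ gives
$Y'=-2\ell^2+\pi^2/3$, and $S_2$ is obtained by adding $\Delta Y'$ to the
one-loop term of $S_1$.

At scales of order $m$ and below the external quarks contribute a universal
factor \cite{Massification}. It equals $F_0/H_V$, where $F_0$ is the complete
leading-power Dirac form factor and contains all infrared divergences. Inserting
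Eq.~(\ref{eq::RG}) into $H_GJ_2J_2S_2/H_V$ gives the interior weight
$Re^{-2z\omega}$ with
\begin{equation}
R(\eta,\xi)=b_\eta b_\xi\,{r_0\,r_\tau^2\over r_\eta r_\xi} .
\label{eq::R}
\end{equation}
The face $\xi=0$ now has an ${\cal O}(1)$ term. For $l\approx up_1$ the field
strength of the collinear gluon gives a factor $\bar u$, and the quark line
gives another through
$(u\slashed{p}_1+m)\gamma_\perp q(p_1)=\bar u\,m\gamma_\perp q(p_1)$. The
measure is therefore
\begin{equation}
\bar u^2\,{\dd u\over u}\,{\dd v\over v},
\label{eq::measure}
\end{equation}
for both the scalar and the pseudoscalar gluon vertex, and
$\int_0^1\dd u\,(\bar u^2-1)/u=-3/2$. We renormalize the operator at $\mu=Q$,
which brings a factor $1/b_0$, and convert the $\overline{\rm MS}$ mass by
$\bar m(m)=m(1-4C_Fa)$. Then
\begin{equation}
{\cal G}=F_0\,{\cal G}^{(0)}\left[{2(1+ac_2)\over b_0}\int_\triangle
Re^{-2z\omega}-{6\over L}+{d_1\over L^2}+ad_2\right],\qquad
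c_2={152\over9}C_A-{2\pi^2\over3}C_F-{40\over9}T_Fn_f ,
\label{eq::G}
\end{equation}
where ${\cal G}^{(0)}$ is the one-loop double-logarithmic term. The constants
$d_1$ and $d_2$ come from boundaries on which $\eta\xi=0$. They affect
${\cal G}/F_0$ only in one and two loops, and we neither compute nor need them.
The next-to-leading logarithms of this amplitude were studied in
Ref.~\cite{AP}. Eq.~(\ref{eq::G}) also fixes the third tower of ${\cal G}/F_0$
from three loops on.

We now turn to the pair exchange. Let $F^{\rm sing}$ be the part of the scalar
or pseudoscalar form factor in which the current couples to a closed loop of a
quark $q'$ of mass $m$. The current is renormalized in the $\overline{\rm MS}$
scheme at $\mu=m$, with the finite renormalization of $\gamma_5$ that gives both
currents the hard function $H_S$. We put $\delta=1$ for the scalar and
$\delta=0$ for the pseudoscalar case.

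The contributing regions are fixed by power counting. The closed loop and the
open line $q$ each need a chirality flip, so $F^{\rm sing}={\cal O}(\rho)$ and
no other suppression is allowed. A soft quark exchange, an additional collinear
parton at the hard vertex, and an explicit mass at this vertex each cost a
factor $m/Q$. Denote by $(\,\cdot\,|\,\cdot\,)$ the partons which leave the hard
vertex in the two directions. Flavor and chirality conservation then leave
\begin{equation}
\begin{array}{ll}
(q'|\bar q')&\quad\mbox{with two soft quarks,}\\
(q'\bar q'|g),\quad m\,(g|g)&\quad\mbox{with one soft quark,}\\
(q'\bar q'q|\bar q),\quad m\,(gq|\bar q),\quad m^2(q|\bar q)&
\quad\mbox{with none,}
\end{array}
\end{equation}
and their mirror images. In the first configuration a soft $q'$ of momentum
$l_1$ converts the eikonal quarks into gluons, and a soft $q$ of momentum $l_2$
converts the gluons into the external quarks. In two loops it gives
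\begin{equation}
-8C_FT_F\,a^2\rho\int{\dd u_1\dd v_1\dd u_2\dd v_2\;\theta(u_2v_2-\rho)
\over(u_1+u_2)(v_1+v_2)\,u_2v_2} .
\label{eq::LO}
\end{equation}
The integral is logarithmic in the domain ${\cal D}$ defined by
$0<\eta_1<\eta_2$, $0<\xi_1<\xi_2$, $\tau_2<1$, which has the volume $1/24$
\cite{LP17}. All the other configurations arise when $l_1$, or both $l_1$ and
$l_2$, become collinear or hard. They lie on the boundary of ${\cal D}$.

In the interior of ${\cal D}$ every component of $l_1$ is much larger than that
of $l_2$. The modes of the first exchange see the products of the second
conversion only through their total charge, as two adjoint Wilson lines. The
modes of the second exchange do not resolve the first one and see a local
two-gluon vertex. The integrand is therefore the product
\begin{equation}
F_0\,{H_S(Q^2)\over H_V(Q^2)}\prod_{i=1,2}
J_i(u_iQ^2)\,J_i(v_iQ^2)\,S_i(u_iv_iQ^2),
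\label{eq::fact2}
\end{equation}
multiplied by $\alpha_s^2$, two masses and the Yukawa coupling. As a check, the
dependence on $\mu$ cancels. The cusp terms of the two exchanges are opposite,
and the sum $-9C_F-2\beta_0$ of the coefficients $X_1$ compensates the running
of the prefactor. The constants $X_0$, together with $-8C_F$ from the conversion
of the two masses, add up to
\begin{equation}
c=\left(4-{4\pi^2\over3}\right)C_F+{170\over9}C_A-{40\over9}T_Fn_f .
\label{eq::c}
\end{equation}

The domain has five faces. The face $\tau_2=1$ does not contribute, for the same
reason as before. On the face $\xi_1=0$ the second exchange is unresolved, so
the correction is $a\eta_1L\kappa_1$ with the weight $e^{-2z\eta_2\xi_2}$. The
face $\xi_1=\xi_2$ is new, and the remaining two follow from the symmetry
$\eta\leftrightarrow\xi$.

On the new face three quarks move along $p_1$. They are the energetic member $E$
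of the closed loop and the two soft quarks, with $u_1\sim u_2\sim u\ll1$. They
recoil against the external quark $P$, and by Eq.~(\ref{eq::LO}) the production
amplitude is ${\cal A}=1/[u_2(u_1+u_2)]$. With $w=u_1/u_2$ the ${\cal O}(1)$
term of the face is
\begin{equation}
\int_0^\infty\dd w\left[{1\over1+w}-{\theta(w-1)\over w}\right]=0 .
\label{eq::zero}
\end{equation}
Corrections independent of $w$ drop out for the same reason. A large logarithm
multiplies a nontrivial function of $w$ only while both soft quarks are present.
They are created at the scale $uQ^2$ and the pair $(E,1)$ annihilates at
$uv_1Q^2$, so again $\lambda=\eta_1L$.

To apply Eq.~(\ref{eq::K}) we need the helicities and colors. The pair $(E,1)$
annihilates into a gluon of helicity, say, $+1$, so both of its members have
helicity $+1/2$. This gluon and quark $2$ form the external quark, so quark $2$
has helicity $-1/2$, and $\sigma=1$ in $V_{12}$. The pairs $(E,1)$ and $(2,P)$
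are color octets at both ends of the evolution. The part of ${\cal K}$ enhanced
by $\ln u$ is proportional to
$({\bf T}_1+{\bf T}_2)\cdot({\bf T}_P-{\bf T}_E)={\bf T}_E^2-{\bf T}_P^2=0$.
Hence the double logarithms do not mix the color states, and only the diagonal
element of ${\cal K}$ is required. It has $t_{E1}=t_{2P}=C_F-C_A/2$ and
$t_{E2}+t_{12}=t_{EP}+t_{1P}=C_A/2$. Reversing the closed line exchanges the
colors of $E$ and $1$ and leaves the kinematic factor unchanged. In the sum over
the two directions we may thus set $t_{E2}=t_{12}=t_{1P}=C_A/4$.
Eqs.~(\ref{eq::Vy}) and (\ref{eq::LN}) give
\begin{equation}
{\Lambda_1{\cal A}\over{\cal A}}=2\ln(u_1+u_2)-{2\over w}\ln(1+w),\qquad
{\Lambda_2{\cal A}\over{\cal A}}={\Lambda_1{\cal A}\over{\cal A}}-2\ln w,\qquad
{V_{12}{\cal A}\over{\cal A}}=-2\ln(1+w),
\end{equation}
where $\Lambda_i$ acts on $u_i$. Adding the terms with $t_{iP}$ we find
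\begin{equation}
k(w)\equiv{{\cal KA}\over{\cal A}}
=(2C_F-C_A)\left(1-{1\over w}\right)\ln(1+w)-C_A\ln w-{C_A\over2w}\ln(1+w).
\end{equation}
At large $w$ this tends to $-2\Delta\ln w$, as required by the interior exponent
$2z\eta_1\xi_1$ with $\xi_1=\xi_2-\ln w/L$. The remainder is
\begin{equation}
\kappa_2=\int_0^\infty\dd w\left[{k(w)\over1+w}
+2\Delta\,\theta(w-1){\ln w\over w}\right]
=\pi^2\left({C_A\over4}-{C_F\over3}\right),
\label{eq::kappa2}
\end{equation}
where we used $\int_0^\infty\dd w\ln(1+w)/[w(1+w)]=\pi^2/6$ and
$\int_0^W\dd w\ln w/(1+w)\to{1\over2}\ln^2W-\pi^2/6$. The face contributes
$a\eta_1L\kappa_2$ with the weight $e^{-2z\xi_2(\eta_2-\eta_1)}$. The integrals
of $\eta_1$ times the weight over the faces $\xi_1=0$ and $\xi_1=\xi_2$ equal
$g_1(-z)/24$ and $g_2(-z)/24$, with
\begin{equation}
g_1(z)=12\int_\triangle\eta^2e^{2z\eta\xi}
=12\sum_{n=0}^\infty{(n+2)!\,(2z)^n\over(2n+4)!},\qquad
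g_2(z)=12\int_\triangle(1-\tau)^2e^{2z\eta\xi}
=24\sum_{n=0}^\infty{n!\,(2z)^n\over(2n+4)!} .
\label{eq::g12}
\end{equation}

It remains to find the edges, for which the two-loop diagram is sufficient. For
gluon virtualities $u_2Q^2$ and $v_2Q^2$ the complete closed loop replaces the
integral over $u_1$ and $v_1$ in Eq.~(\ref{eq::LO}) by
\begin{equation}
T=\int_0^1\!\dd\alpha\int_0^{1-\alpha}\!\!\dd\beta\,
{1-4\delta\,\alpha\beta\over\alpha\beta+(1-\alpha-\beta)(\alpha v_2+\beta u_2)}
\;\to\;\left\{
\begin{array}{ll}
\ln u_2\ln v_2+{\pi^2/3}-2\delta,&\quad u_2,v_2\ll1,\\[1mm]
{\ln u_2\ln v_2/\bar u_2}+{\cal O}(1),&\quad v_2\ll u_2\sim1 .
\end{array}\right.
\label{eq::T}
\end{equation}
The other terms of the scalar vertex are pure gauge or carry a gluon virtuality
in the numerator, and do not change these limits. The edge $\eta_1=\eta_2$,
$\xi_1=\xi_2$ gives zero, because Eq.~(\ref{eq::LO}) factorizes there into two
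copies of Eq.~(\ref{eq::zero}). The constant $\pi^2/3-2\delta$ therefore belongs
to the edges with $\eta_1\xi_1=0$ and has the weight $e^{-2z\eta_2\xi_2}$. On
the edge $\xi_1=\xi_2=0$ the weight is one. Eq.~(\ref{eq::measure}) and the
second line of Eq.~(\ref{eq::T}) give there
\begin{equation}
\eta_2L\int_0^1{\dd u\over u}\,(\bar u-1)\ln{1\over u}=-\eta_2L ,
\end{equation}
and the mirror edge gives the same. The four edges with $\tau_2=1$ vanish, since
the threshold is sharp and the adjacent faces have no ${\cal O}(1)$ term. This
accounts for all ten edges.

Collecting the interior, the faces and the edges we arrive at our main result,
\begin{eqnarray}
F^{\rm sing}&=&-{C_FT_F\over3}\,\rho\,x^2F_0\,\Phi,\nonumber\\
\Phi&=&24(1+ac)\int_{\cal D}\dd\eta_1\dd\xi_1\dd\eta_2\dd\xi_2\;
r_{\tau_1}^2R(\eta_2,\xi_2)\,
e^{2z[\omega(\eta_1,\xi_1)-\omega(\eta_2,\xi_2)]}\nonumber\\
&&+\,2a\left[\kappa_1g_1(-z)+\kappa_2g_2(-z)\right]
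+{(4\pi^2-24\delta)\,g(-z)-24\over L^2}+{\cal O}(1/L^3).
\label{eq::main}
\end{eqnarray}
Its ingredients are defined in Eqs.~(\ref{eq::omega}), (\ref{eq::kappa1}),
(\ref{eq::R}), (\ref{eq::c}), (\ref{eq::kappa2}) and (\ref{eq::g12}). For
$L\to\infty$ at fixed $x$ the function $\Phi$ reduces to $f(-z)$ of
Ref.~\cite{LP17}.

The first two towers can be written as an explicit series. To this accuracy
$\omega=\eta\xi[1-\beta_0aL(1-\tau/2)]$ and
$r_{\tau_1}^2R=1-aL[3C_F(3-2\tau_1-\tau_2)+\beta_0(2-\tau_2)]$. We substitute
$\eta_1=\alpha\eta_2$, $\xi_1=\beta\xi_2$. The integrals of $(1-\alpha\beta)^n$
and $\alpha(1-\alpha\beta)^n$ over the unit square are $h_{n+1}/(n+1)$ and
$1/(n+2)$, where $h_n=\sum_{k=1}^n1/k$. This gives
\begin{eqnarray}
\Phi&=&24\sum_{n=0}^\infty{(n+1)!\,(-2z)^n\over(2n+4)!}\bigg\{h_{n+1}
-{3C_FaL\over2n+5}\Big[(4n+11)h_{n+1}-4(n+1)\Big]\nonumber\\
&&\qquad\qquad-{\beta_0aL\over2n+5}\Big[(n+2)^2h_{n+1}+2(n+1)\Big]\bigg\}
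+{\cal O}(1/L^2).
\label{eq::NLL}
\end{eqnarray}
The first term is the Taylor series of $f(-z)$. With the third tower included,
the two-, three- and four-loop coefficients in
$\Phi=\Phi_0+a\Phi_1+a^2\Phi_2+\ldots$ are
\begin{eqnarray}
\Phi_0&=&1+{4\pi^2-24(1+\delta)\over L^2},\nonumber\\
\Phi_1&=&-{\Delta\over5}L^2-{21C_F+6\beta_0\over5}L+(4-2\pi^2)C_F
+\left({170\over9}+{\pi^2\over2}\right)C_A-{40\over9}T_Fn_f+4\delta\Delta,
\nonumber\\
\Phi_2&=&{11\over420}\Delta^2L^4
+\Delta\left({29\over35}C_F+{\beta_0\over3}\right)L^3
+\bigg\{{99\over10}C_F^2+{69\over10}C_F\beta_0+{17\over15}\beta_0^2\nonumber\\
&&+\,\Delta\left[\left({16\pi^2\over45}-{4\over5}\right)C_F
-\left({79\over15}+{\pi^2\over90}\right)C_A+{4\over3}T_Fn_f
-{8\over15}\delta\Delta\right]\bigg\}L^2 .
\label{eq::series}
\end{eqnarray}

To compare with fixed-order calculations we subtract the infrared poles
minimally at $\mu=m$, so that $F_0=1+aC_F(-L^2+3L-4+\pi^2/3)+\ldots$. In two
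loops the coefficient of $(\alpha_s/\pi)^2C_FT_F\rho$ is
$-L^4/48+[(1+\delta)/2-\pi^2/12]L^2$, which is the high-energy limit of the
known result \cite{Bernreuther}. For the coefficient of
$(\alpha_s/\pi)^3C_FT_F\rho$ we obtain
\begin{equation}
{C_A+4C_F\over960}L^6+{C_F+\beta_0\over160}L^5
+\left[\left({17\pi^2\over3}-24-20\delta\right)C_F
-\left({170\over9}+4\delta+{\pi^2\over2}\right)C_A
+{40\over9}T_Fn_f\right]{L^4\over192} .
\label{eq::3loop}
\end{equation}
Table~\ref{tab::3loop} lists the decimal values. For both currents and all color
structures they coincide with the numerical high-energy expansion of the
three-loop form factors in Ref.~\cite{Fael23}.\footnote{The published two- and
three-loop singlet coefficients are quoted from memory and have not been
rechecked against the printed expressions. They are not an input to the
derivation. In the comparison one should note that odd powers change sign when
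the result is written in terms of $\ln\rho=-L$, and that the earlier
Ref.~\cite{Fael22} renormalizes the singlet currents in a different scheme.}
The $L^4$ terms depend on every kind of contribution in Eq.~(\ref{eq::main}):
the constants in $J_2$ and $S_2$, both face coefficients, and the weights of
the edges.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|c|c|c|c}
 & $L^6$ & $L^5$ & $L^4$, scalar & $L^4$, pseudoscalar\\
\hline
$C_F$ & $0.0041667$ & $0.0062500$ & $0.062124$ & $0.16629$\\
$C_A$ & $0.0010417$ & $0.022917$ & $-0.14492$ & $-0.12408$\\
$T_Fn_f$ & $0$ & $-0.0083333$ & $0.023148$ & $0.023148$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab::3loop} The three-loop coefficients in
Eq.~(\ref{eq::3loop}) by color structure.}
\end{table}

In summary, we have extended the resummation for the soft quark pair exchange
in the singlet form factors by two logarithmic orders, to the accuracy reached
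so far for a single soft quark. The new terms are large. For three colors and
$n_f=5$ the scalar coefficient is $\Phi_1\approx-L^2/3-14.8L+46.0$, so the
double logarithm dominates only for $L>44$, while $L\approx6.5$ for the bottom
quark at the Higgs boson mass. The second tower comes entirely from strongly
ordered soft quarks. It fixes the scales of the couplings and masses and is the
same for the two currents. In the third tower the two exchanges are no longer
independent, and their interaction is described by $\kappa_2g_2(-z)$. The
equality of the scalar and pseudoscalar form factors also ends at this order,
and their difference is given by the single-exchange function,
$\Phi_S-\Phi_P=-24\,g(-z)/L^2$. The timelike result follows from $L\to L-i\pi$.
Our analysis does not cover the nonsinglet diagrams, which include the
nonplanar pair exchange in the vector form factor. There both powers of the
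mass belong to one quark line, and power corrections to ordinary gluon exchange
enter already in the second tower.

\end{document}
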